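# Computing the Pathwidth of H-Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the complexity of computing the pathwidth of $H$-graphs, the intersection graphs of connected subgraphs of a subdivision of a multigraph $H$. The problem is NP-hard on chordal graphs. It is polynomial on interval graphs and, by a theorem of Suchan and Todinca from 2007, on circular-arc graphs. These are the cases in which $H$ is an edge or a cycle. To our knowledge, the complexity was open for every fixed $H$ with a node of degree at least three, including the claw. We resolve all of these cases.

- If $H$ has $m$ edges, an optimal path decomposition of an $n$-vertex $H$-graph can be computed from a representation in $n^{O(m)}$ time. For chordal graphs of leafage $\ell$ this gives an $n^{O(\ell)}$-time algorithm that needs no representation.
- The exponent is optimal up to a constant factor. On chordal graphs, pathwidth is W[1]-hard parameterized by leafage, and it has no $\varphi(\ell)\,n^{o(\ell)}$-time algorithm unless the Exponential Time Hypothesis fails.

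## 1 Introduction

A *path decomposition* of a graph $G$ is a sequence of vertex sets, called *bags*, such that every vertex occurs in a nonempty run of consecutive bags and the ends of every edge share a bag. Its *width* is the size of a largest bag minus one. The *pathwidth* $\mathrm{pw}(G)$ is the least possible width [19]. The same parameter arises as the vertex separation number and in gate matrix layout [13].

Pathwidth has resisted the methods that work for treewidth on graph classes. Treewidth is polynomial on every class with polynomially many minimal separators [4]. In contrast, pathwidth is NP-hard on chordal graphs [11] and on vertex-weighted trees [16]. Most positive results either assume bounded treewidth [3] or concern classes on which the two parameters coincide, such as subclasses of the AT-free graphs [17]. Among the few exceptions are Gustedt's algorithms for subclasses of the chordal graphs [11] and the $O(n^2)$-time algorithm of Suchan and Todinca for circular-arc graphs [20].

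Biró, Hujter and Tuza [1] introduced a hierarchy that connects these easy and hard cases. An *$H$-representation* of $G$ consists of a subdivision $\Gamma$ of a multigraph $H$ and a nonempty *model* $M_v\subseteq V(\Gamma)$ for each $v\in V(G)$, such that

- every model induces a connected subgraph of $\Gamma$, and
- distinct vertices are adjacent exactly when their models intersect.

A graph with such a representation is an *$H$-graph*. An edge gives the interval graphs and a cycle gives the circular-arc graphs. Trees give the chordal graphs, and the least number of leaves of a tree that represents a chordal graph is its *leafage* [15].

Many problems are polynomial on $H$-graphs for fixed $H$ [6, 9], and leafage has been studied as a parameter in its own right [9, 10]. Fomin, Golovach and Raymond [9] explained much of this by showing that $H$-graphs have bounded mim-width and polynomially many minimal separators. In particular, their treewidth is computable in polynomial time. The hardness results above show that pathwidth needs a different argument. We know of no earlier polynomial-time algorithm even for chordal graphs of leafage three.

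**Our Contribution.** Our main result covers every fixed $H$.

**Theorem 1.** *Let $H$ be a multigraph with $m\ge1$ edges. Given an $n$-vertex graph $G$ and an $H$-representation of $G$, a path decomposition of minimum width can be computed in $n^{O(m)}$ time, after preprocessing the representation in polynomial time.*

Habib and Stacho [12] compute in $O(n^3)$ time a representation of a chordal graph on a tree with the fewest leaves. A tree with $\ell\ge2$ leaves is a subdivision of a tree with at most $2\ell-3$ edges. Hence no representation has to be supplied for chordal graphs.

**Corollary 2.** *A path decomposition of minimum width of an $n$-vertex chordal graph of leafage $\ell$ can be computed in $n^{O(\ell)}$ time.*

The proof of Theorem 1 has three steps.

In Section 3, we express pathwidth as a reachability problem. One has to pass from the full node set of $\Gamma$ to the empty set, changing one node at a time and keeping a submodular cut function small. This view is related to the foldings in [20]. By the uncrossing argument of Bienstock and Seymour [2], it does not matter whether the changes are monotone. It is therefore safe to move greedily to any reachable set of smaller cost, as in Tamaki's commitment technique [21].

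In Subsections 4.1 and 4.2, we study the minimal local configurations from which such a move exists. A configuration can alternate many times along a subdivided edge of $H$, so it has no obvious short description. Our main structural result is that there are nevertheless only $n^{O(m)}$ minimal ones. We show that, on each subdivided edge, they form a family of binary words with a forbidden pair of extensions. We count these words by the method of bispecial factors (see Cassaigne [5]).

In Subsection 4.3, we find the minimal configurations by a completion procedure in the manner of Knuth and Bendix [14]. Its correctness rests on a variant of Newman's lemma [18].

In Section 5 we prove a matching lower bound. Here ETH denotes the Exponential Time Hypothesis.

**Theorem 3.** *Computing the pathwidth of a chordal graph is W[1]-hard parameterized by the leafage $\ell$. Unless ETH fails, it cannot be done in $\varphi(\ell)\,n^{o(\ell)}$ time for any computable function $\varphi$. Both statements hold even if a representation on a subdivided star is given and $\ell$ is its number of leaves.*

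## 2 Preliminaries

**General Notation.** We write $[i,j]$, $(i,j]$ and $(i,j)$ for intervals of integers, and $\triangle$ for symmetric difference. An edge *leaves* a set if exactly one of its ends lies in the set. A set function $f$ is *submodular* if $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$. We use the standard fact that every clique is contained in some bag of any path decomposition.

**$H$-graphs.** The vertices of $\Gamma$ are called *nodes*. For a node $x$, let $V_x=\{v: x\in M_v\}$, which is a clique of $G$. We assume $n\ge 2$. An isolated node of $H$ can only represent a complete component of $G$, so we discard such nodes. By subdividing edges, which at most doubles $m$, we may assume that $H$ has no loops and that $\Gamma$ is simple. The path of $\Gamma$ that replaces an edge of $H$ is a *thread*. Its *inner* nodes are those other than its two ends, and they have degree two in $\Gamma$.

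**Preprocessing.** At most two edges of a thread leave a given model, because the model is connected. So $V_x$ changes at most $2n$ times along a thread. We contract all edges $xy$ between inner nodes with $V_x=V_y$. Every thread then has $O(n)$ nodes.

Next, for each node $x$, we subdivide one edge at $x$ and add the new node to exactly the models that contain $x$. The representation is now *doubled*: every model has at least two nodes, and intersecting models share at least two nodes. Threads still have $O(n)$ nodes. We put $N=|V(\Gamma)|=O(mn)$.

## 3 Pathwidth as a Reachability Problem

A *state* is a set $X\subseteq V(\Gamma)$. It *cuts* a model if the model has a node in $X$ and a node outside $X$. Let $f(X)$ be the number of vertices whose models are cut by $X$.

Given an ordering $x_1,\dots,x_N$ of the nodes, the *bag of $x_i$* is the set $B_i$ of vertices whose models meet both $\{x_1,\dots,x_i\}$ and $\{x_i,\dots,x_N\}$.

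**Lemma 4.** *For any representation, $\mathrm{pw}(G)+1$ is the minimum of $\max_i|B_i|$ over all orderings. For a doubled representation, it is also the minimum of $\max_i f(\{x_1,\dots,x_i\})$, and an ordering that attains this minimum yields an optimal path decomposition.*

*Proof.* A vertex lies in $B_i$ exactly when $i$ is between the first and the last position of its model, and $V_{x_i}\subseteq B_i$. So the bags $B_i$ form a path decomposition.

Conversely, take an optimal path decomposition. For each node $x$, choose the index $\beta(x)$ of a bag containing $V_x$, and sort the nodes by $\beta$. If $v\in B_i$, then $M_v$ has nodes $x,x'$ with $\beta(x)\le\beta(x_i)\le\beta(x')$. Hence $B_i$ is contained in the bag with index $\beta(x_i)$.

Now let $C_i\subseteq B_i$ be the set of vertices whose models are cut by $\{x_1,\dots,x_i\}$. In a doubled representation, each vertex lies in a nonempty run of these sets. Two vertices whose models share $x_i$ and $x_j$, with $i<j$, both lie in $C_i$. So the sets $C_i$ also form a path decomposition. ∎

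From here until the end of Section 4, the representation is doubled. We break ties in $f$ by the *potential*
$$\Phi(X)=(N+1)f(X)+|X|.$$
It takes integer values in $[0,(N+1)(n+1))$, and $\emptyset$ is its unique minimizer. Since $f$ is the cut function of a hypergraph, we have the following.

- **(P1)** Both $f$ and $\Phi$ are submodular.
- **(P2)** If $\Phi(X)\le\Phi(Y)$, then $f(X)\le f(Y)$.
- **(P3)** If $X\subsetneq Y$, then $\Phi(X)\ne\Phi(Y)$.

A *walk* is a sequence of states in which consecutive states differ in at most one node. We say that this node is *flipped*. The *level* of a walk is the largest value of $f$ on it. A walk is *increasing* if it only adds nodes, *decreasing* if it only removes nodes, and *monotone* in either case.

Complementing all states preserves $f$. Up to a constant, it changes only the sign of the term $|X|$ in $\Phi$. None of our arguments about increasing walks depends on this sign, so each has a *mirror image* for decreasing walks.

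Part (a) of the next lemma is the argument of [2]. We include it because we need it in algorithmic form.

**Lemma 5.** *Let $Z_0,\dots,Z_t$ be a walk of level at most $h$.*

*(a) If $Z_0\subseteq Z_i$ for all $i$, then there is an increasing walk of level at most $h$ from $Z_0$ to a state $Y\supseteq Z_t$ with $\Phi(Y)\le\Phi(Z_t)$.*

*(b) If $Z_t\ne Z_0$ and $\Phi(Z_t)\le\Phi(Z_0)$, then there is a monotone walk of level at most $h$ from $Z_0$ to a state $Y$ with $\Phi(Y)<\Phi(Z_0)$.*

*In both cases the new walk can be computed in polynomial time, and it flips only nodes flipped by the given walk.*

*Proof.* (a) We modify the sequence while maintaining $Z_0\subseteq Z_i$, $f(Z_i)\le h$ and $|Z_i\setminus Z_{i-1}|\le1$. Suppose that $Z_{i-1}\not\subseteq Z_i$, so that $i\ge2$. If $\Phi(Z_{i-1}\cup Z_i)<\Phi(Z_i)$, replace $Z_i$ by the union. Otherwise (P3) and (P1) give $\Phi(Z_{i-1}\cap Z_i)<\Phi(Z_{i-1})$, and we replace $Z_{i-1}$ by the intersection.

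Either replacement preserves the invariants and lowers $\sum_i\Phi(Z_i)$. After polynomially many replacements we have an increasing walk. The first state never changes, and the last one is only ever replaced by a superset of smaller potential.

(b) Put $X=Z_0$ and consider the two walks $(Z_i\cap X)_i$ and $(Z_i\cup X)_i$. The potentials of their last states sum to at most $2\Phi(X)$. At least one of these two states differs from $X$. By (P3), one of them therefore has potential below $\Phi(X)$.

Let $i$ be the first index at which either walk has potential below $\Phi(X)$. For $j<i$, both walks have $f$-value at least $f(X)$ at index $j$. By (P1), both then have $f$-value at most $f(Z_j)\le h$. So one of them is a walk of level at most $h$ from $X$ to a state of smaller potential. It stays among the supersets of $X$ or among its subsets. Apply (a) or its mirror image.

All new states are built from the given ones by unions and intersections, so no other node is flipped. ∎

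By Lemmas 4 and 5(a), $\mathrm{pw}(G)+1$ is the least level of a walk between $\emptyset$ and $V(\Gamma)$. Any such walk can be converted into a path decomposition in polynomial time.

## 4 Finding an Optimal Walk

In this section we prove Theorem 1. Subsection 4.1 defines local improvements of a state. Subsection 4.2 bounds the number of minimal ones, and Subsection 4.3 contains the algorithm.

### 4.1 Regions: Making Improvements Local

A *front* of a state $X$ is an edge of $\Gamma$ that leaves $X$. A set $R$ of nodes is a *region* of $X$ if every edge leaving $R$ is a front of $X$. Equivalently, $R$ is a union of components of the graph obtained from $\Gamma$ by deleting the fronts. The *interior* $R^\circ$ consists of the nodes of $R$ with no neighbour outside $R$.

The pair $(R,X\cap R)$ is a *pattern*. A state $X'$ *matches* it if $R$ is a region of $X'$ and $X'\cap R=X\cap R$. This holds exactly when $X'$ agrees with $X$ on $R$ and on all neighbours of $R$. Flipping nodes of $R^\circ$ keeps $R$ a region.

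**Observation 6.** *If $X$ and $X'$ match the same pattern on $R$, and $S\subseteq R^\circ$, then*
$$f(X\triangle S)-f(X)=f(X'\triangle S)-f(X').$$
*The same holds for $\Phi$.*

*Proof.* A model that is contained in $R$ or disjoint from $R$ contributes equally to both sides. Any other model contains both ends of an edge leaving $R$. Neither end is in $S$, so all four states cut this model. ∎

**Definition 7.** Let $R$ be a region of $X$ and let $\sigma\ge0$ be an integer. A *descent of $X$ in $R$ with slack $\sigma$* is a walk from $X$ that flips only nodes of $R^\circ$, has level at most $f(X)+\sigma$, and ends in a state of potential less than $\Phi(X)$.

If such a descent exists, the triple $(R,X\cap R,\sigma)$ is *unstable*. An unstable triple is *minimal* if $X$ has no descent in a region $R'\subseteq R$ with a slack $\sigma'\le\sigma$ such that $(R',\sigma')\ne(R,\sigma)$.

By Observation 6, these notions depend only on the pattern. Since $f\le n$, a minimal triple has $\sigma\le n$. By Lemma 5(b), every unstable triple has a monotone descent.

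For each minimal triple, we fix a monotone descent with the fewest flips and call it the *chosen* descent. The next two lemmas describe it. We state them for the increasing case.

**Lemma 8.** *Let $X=Z_0\subsetneq\dots\subsetneq Z_t=Y$ be the chosen descent of a minimal triple, and let $z$ be the node added last. Then*

- **(D1)** *$\Phi(W)>\Phi(X)$ whenever $X\subsetneq W\subseteq Y\setminus\{z\}$, and*
- **(D2)** *$\Phi(W)>\Phi(Y)$ whenever $X\subseteq W\subsetneq Y$.*

*Proof.* For $j\in\{t-1,t\}$, let $W_j$ minimize $\Phi$ among the sets between $X$ and $Z_j$. For $i\le j$ we have $\Phi(Z_i\cup W_j)\ge\Phi(W_j)$, and hence $\Phi(Z_i\cap W_j)\le\Phi(Z_i)$. So the sets $Z_i\cap W_j$ form an increasing walk from $X$ to $W_j$ of level at most $f(X)+\sigma$.

No monotone descent has fewer than $t$ flips. This gives $\Phi(W_{t-1})\ge\Phi(X)$ and $W_t=Y$. The inequalities in (D1) and (D2) follow, and they are strict by (P3). ∎

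Call a front of $X$ *fixed* if the chosen descent flips neither of its ends.

**Lemma 9.** *For a minimal triple $(R,X\cap R,\sigma)$, the set $R$ is the node set of one component of the graph obtained from $\Gamma$ by deleting the fixed fronts.*

*Proof.* Let $C$ be the component containing $z$. All edges leaving $R$ are fixed fronts, so $C\subseteq R$. Moreover, $C$ is a region of $X$, and every flipped node of $C$ lies in $C^\circ$.

A model containing both ends of a fixed front is cut by every state between $X$ and $Y$. Every other model lies inside $C$ or avoids $C$. Therefore
$$\Phi(Z_i)-\Phi(X)=\bigl[\Phi(X\cup(Z_i\cap C))-\Phi(X)\bigr]+\bigl[\Phi(X\cup(Z_i\setminus C))-\Phi(X)\bigr].$$
The second bracket is nonnegative by (D1), since $z\in C$. Thus $\Phi(X\cup(Z_i\cap C))\le\Phi(Z_i)$ for all $i$. The states $X\cup(Z_i\cap C)$ form a descent in $C$ with slack $\sigma$, and minimality gives $C=R$. ∎

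### 4.2 Signatures: Counting the Minimal Triples

Consider a minimal triple. The fixed fronts cut each thread into subpaths. Those that lie in $R$ are the *pieces* of the triple, and their union is $R$. A subpath containing no end of its thread is a whole component in the sense of Lemma 9. Hence every thread has at most two pieces. No front inside a piece is fixed.

The *signature* of the triple records

- the slack $\sigma$, whether the chosen descent increases or decreases, and its last node $z$;
- the pieces; and
- for each piece, its first and last front, if any, and which of its two end nodes belong to $X$.

There are $n^{O(m)}$ signatures. The signature determines $X$ on every piece with at most one front. Our task is to control $X$ between the first and the last front of the other pieces.

We need to transfer moves between states that agree only on a subpath.

**Observation 10.** *Let $I$ be a subpath of inner nodes of a thread. Let $W,W'$ be states that agree on $I$, and let $S\subseteq I\setminus W$. Suppose that each of the two edges leaving $I$ either is a front of both $W$ and $W'$ with no end in $S$, or has its outer end in $W'\setminus W$. Then*
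$$f(W'\cup S)-f(W')\le f(W\cup S)-f(W),$$
*and the same holds for $\Phi$.*

*Proof.* A model that avoids $S$ or lies inside $I$ contributes equally to both sides. Any other model contains both ends of an edge leaving $I$. If that edge is of the first kind, all four states cut the model. Otherwise the model has a node that is in $W'$ but not in $W\cup S$. Then adding $S$ to $W'$ cannot make it cut, and adding $S$ to $W$ cannot make it uncut. It contributes at most $0$ on the left and at least $0$ on the right. ∎

In the mirror image, a set $S\subseteq I\cap W$ is removed from both states, and outer ends of the second kind lie in $W\setminus W'$.

Fix a signature and one of its pieces with at least two fronts. Number the nodes of the piece consecutively so that its first front is $\alpha=\{0,1\}$ and its last front is $\{L,L+1\}$. Put $Q=[1,L]$.

All states whose triples have this signature agree on the piece outside $Q^\circ=[2,L-1]$. For each of them, $Q$ is a region properly contained in $R$. By minimality,

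$$\text{none of these states has a descent in } Q \text{ with slack } \sigma. \tag{1}$$

The following lemma is the core of the proof.

**Lemma 11.** *Let $X$ and $X'$ be states whose patterns give minimal triples with this signature. There are no $i<j$ in $Q$ such that $i,j\in X'\setminus X$, the two states agree on $(i,j)$, and $(i,j)$ contains both ends of a front.*

*Proof.* The statement is unchanged if we complement all states and exchange $X$ and $X'$. So we may assume that the chosen descents increase.

Suppose that $i$ and $j$ exist, and let $\gamma=\{c,c+1\}$ be a common front inside $(i,j)$. Let $X=Z_0,\dots,Z_t=Y$ be the chosen descent of $X$. Both chosen descents add $z$, so $z\notin X'$.

Call a node of $Q$ *low* if it lies in $X\setminus X'$, *high* if it lies in $X'\setminus Y$, and *regular* otherwise. On regular nodes, $X'$ lies between $X$ and $Y$. All nodes of $(i,j)$ are regular.

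**Claim.** *The interval $[1,i]$ contains a node that is not regular, and the largest such node is high.*

Suppose not. Let $k$ be the largest node of $[1,i]$ that is not regular, or let $k=0$ if there is none. Then $k$ is low or $k=0$. Since $i$ is not low, $k<i$. Put
$$I=(k,c],\qquad D=(X'\setminus X)\cap I .$$
All nodes of $I$ are regular. Thus $X'$ agrees with $X\cup D$ on $I$. We also have $i\in D\subseteq Q^\circ$ and $D\subseteq Y\setminus\{z\}$.

The edge leaving $I$ on the right is $\gamma$. The edge leaving $I$ on the left is either $\alpha$ or has the low node $k$ as its outer end. Neither $\alpha$ nor $\gamma$ has an end in $D$. So the mirror image of Observation 10 applies with $W=X\cup D$, $W'=X'$ and any $S\subseteq D$.

For $r\le t-1$, take $S_r=D\setminus Z_r$. We obtain
$$f(X'\setminus S_r)-f(X')\le f(Z_r\cap(X\cup D))-f(X\cup D)\le f(Z_r)-f(Z_r\cup D)\le\sigma .$$
The second inequality is submodularity. The third holds because $f(Z_r)\le f(X)+\sigma$, while $f(Z_r\cup D)\ge f(X)$ by (D1).

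As $r$ runs from $t-1$ down to $0$, the set $S_r$ grows from $\emptyset$ to $D$, by at most one node at a time. At the end, (D1) gives
$$\Phi(X'\setminus D)-\Phi(X')\le\Phi(X)-\Phi(X\cup D)<0 .$$
This is a descent of $X'$ in $Q$ with slack $\sigma$, contrary to (1). The claim follows. ◁

The same argument applies to the right of $\gamma$. So there are high nodes $k\le i$ and $k'\ge j$ in $Q$ such that all nodes of $(k,k')$ are regular. Put
$$T=(Y\setminus X')\cap(k,k').$$
Then $T\subseteq Q^\circ$ and $X\subseteq Y\setminus T$, and $X'$ agrees with $Y\setminus T$ on $(k,k')$.

The set $T$ is nonempty. Indeed, $\gamma$ is not a fixed front of $X$, so its end outside $X$ lies in $Y$, and this end is also outside $X'$.

Since $k,k'\in X'\setminus Y$, Observation 10 applies with $I=(k,k')$, $W=Y\setminus T$ and $W'=X'$. For $r\le t-1$ it gives
$$f(X'\cup(Z_r\cap T))-f(X')\le f((Y\setminus T)\cup Z_r)-f(Y\setminus T)\le f(Z_r)-f(Z_r\setminus T)\le\sigma .$$
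Here we used submodularity, and then (D1) for the set $Z_r\setminus T$. For $r=t$, (D2) gives
$$\Phi(X'\cup T)-\Phi(X')\le\Phi(Y)-\Phi(Y\setminus T)<0 .$$
Thus the states $X'\cup(Z_r\cap T)$ form a descent of $X'$ in $Q$ with slack $\sigma$. This again contradicts (1). ∎

We now read the restriction of a state to $Q$ as a binary word.

**Lemma 12.** *Let $\mathcal W\subseteq\{0,1\}^L$. Suppose that for every word $w$ containing both letters, the words $0w0$ and $1w1$ do not occur on the same interval of positions in two members of $\mathcal W$. Then $|\mathcal W|\le L^2+1$.*

*Proof.* Assume $\mathcal W\neq\emptyset$. Let $p(i,j)$ be the number of distinct restrictions of members of $\mathcal W$ to $[i,j]$. For an empty interval this number is $1$.

Let $i<j$, and let $w$ be a restriction to $(i,j)$. Let $e$, $a$ and $b$ count its extensions to $[i,j]$, $[i,j-1]$ and $[i+1,j]$, respectively. Then $a,b\in\{1,2\}$ and $e\le ab$. Hence $e\le a+b-1$ unless $e=4$, in which case $e=a+b$. By assumption, $e=4$ is possible only for the at most two constant words $w$. Summing over $w$ gives
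$$p(i,j)\le p(i,j-1)+p(i+1,j)-p(i+1,j-1)+2 .$$
Put $d(i,j)=p(i,j)-p(i,j-1)$. Then $d(i,j)\le d(i+1,j)+2$ and $d(j,j)\le1$, so $d(1,j)\le2j-1$. Therefore $p(1,L)\le1+\sum_{j=1}^L(2j-1)=L^2+1$. ∎

**Lemma 13.** *There are $n^{O(m)}$ minimal triples.*

*Proof.* There are $n^{O(m)}$ signatures, each with at most $2m$ pieces. For a fixed signature, Lemmas 11 and 12 leave $O(n^2)$ possibilities for the restriction of the state to each piece. These restrictions and the signature determine the triple. ∎

### 4.3 Completion: Finding the Rules

Lemma 13 does not tell us how to list the minimal triples. We discover them by comparing the effects of improvements that are already known.

A *rule* is an unstable triple $(R_1,X_1\cap R_1,\sigma_1)$ together with a monotone descent, stored as a sequence of nodes to flip. Let $R$ be a region of a state $Z$. The rule is *applicable to $Z$ in $R$ at level $h$* if
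$$Z \text{ matches its pattern},\qquad R_1\subseteq R,\qquad f(Z)+\sigma_1\le h .$$
Applying the rule performs its flips. This is a walk of level at most $h$ that flips only nodes of $R^\circ$ and lowers the potential.

The algorithm maintains a list of rules. To *reduce* $Z$ in $R$ at level $h$, we repeatedly apply the first applicable rule until none remains. This takes at most $(N+1)(n+1)$ applications. By Observation 6, the flips performed depend only on the list, on the pattern of $Z$ on $R$, and on $h-f(Z)$.

**Initial Rules.** Call a pattern $(R,X\cap R)$ *short* if $R$ meets every thread in a union of at most five subpaths, on each of which membership in $X$ is constant. The short patterns can be listed in $n^{O(m)}$ time. For each of them, and each node of $R^\circ$ whose flip lowers the potential, we put this single flip in the list as a rule with slack $0$.

**Observation 14.** *Let $R$ be a region of $Z$, and suppose that flipping $x\in R^\circ$ lowers the potential. Then this flip is performed by an initial rule that is applicable to $Z$ in $R$ at level $f(Z)$.*

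*Proof.* Delete the fronts of $Z$ from $\Gamma$. Let $R'$ be the union of the components that contain $x$ or a neighbour of $x$. Then $R'\subseteq R$ is a region with $x$ in its interior.

The fronts cut each thread into subpaths, of which at most two contain an end of the thread. Each other subpath is a whole component. If it lies in $R'$, then it contains $x$ or a neighbour of $x$, and this holds for at most three of them. So the pattern on $R'$ is short. ∎

**Gaps and Candidates.** An unstable triple $(R,X\cap R,\sigma)$ is a *gap* if no rule of the current list is applicable to $X$ in $R$ at level $f(X)+\sigma$. Its *rank* is the pair $(\sigma,|R|)$, and ranks are compared lexicographically.

A gap of least rank is a minimal triple. Indeed, an unstable triple witnessing that it is not minimal would be a gap of smaller rank.

Now take two rules, with regions $R_1,R_2$ and slacks $\sigma_1,\sigma_2$, whose patterns are matched by a common state $Z$. Whether such a state exists is easy to check, since each pattern just prescribes the state on a set of nodes. The set $R_{12}=R_1\cup R_2$ is a region of $Z$. Put
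$$h_{12}=f(Z)+\max\{\sigma_1,\sigma_2\}.$$
For $i=1,2$, apply the $i$th rule to $Z$ and reduce the result in $R_{12}$ at level $h_{12}$. Call the final state $\widehat Z_i$.

If $\widehat Z_1\ne\widehat Z_2$, let $\widehat Z$ be the one of larger potential, taking $\widehat Z_1$ in case of a tie. The pair of rules then yields the *candidate*
$$\bigl(R_{12},\ \widehat Z\cap R_{12},\ h_{12}-f(\widehat Z)\bigr).$$
By Observation 6, this does not depend on the choice of $Z$.

Every candidate is a gap. To see this, note that we have a walk of level at most $h_{12}$ from $\widehat Z$ through $Z$ to the other final state. Lemma 5(b) turns it into a monotone descent of $\widehat Z$ in $R_{12}$, in polynomial time. Moreover, no rule is applicable because $\widehat Z$ is the result of a reduction.

**Lemma 15.** *For every gap there is a candidate of equal or smaller rank.*

*Proof.* Let $(R,X\cap R,\sigma)$ be a gap, and put $h=f(X)+\sigma$. We consider the states $Z$ that have $R$ as a region and satisfy $f(Z)\le h$. Call such a state *successful* if $\Phi(Z)<\Phi(X)$. Write $Z\to Z'$ if $Z$ is not successful and $Z'$ results from one rule applicable to $Z$ in $R$ at level $h$.

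Every sequence of such steps terminates. The *outcome* of a maximal sequence is the symbol $\bot$ if its last state is successful, and is that last state otherwise. The only outcome from $X$ is $X$ itself.

Some state has two different outcomes. Suppose otherwise, and follow a descent of $X$ in $R$ with slack $\sigma$. By Observation 14, two distinct consecutive states on it are either both successful or related by $\to$ in one direction. Hence they have the same outcome. But the first state has outcome $X$ and the last has outcome $\bot$, a contradiction.

Choose a state $Z$ of least potential among those with two outcomes. Each of its successors has a unique outcome. So there are two rules, applicable to $Z$ in $R$ at level $h$, that lead to successors with different outcomes. For this pair of rules, $R_{12}\subseteq R$ and $h_{12}\le h$.

Every step in the construction of $\widehat Z_1$ and $\widehat Z_2$ from $Z$ is therefore a rule application in $R$ at level $h$. Since these steps lower the potential, a successful state stays successful. Thus $\widehat Z_1$ and $\widehat Z_2$ have the same outcomes as the two successors. In particular, they are distinct and not both successful.

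The pair therefore yields a candidate, and its state $\widehat Z$ is not successful. By (P2), $f(\widehat Z)\ge f(X)$. The slack of the candidate is thus at most $h-f(X)=\sigma$, and its region is contained in $R$. ∎

We can now assemble the algorithm.

*Proof of Theorem 1.* Preprocess the representation as in Section 2 and start with the initial rules. Compute the candidates of all pairs of rules. If there is one, add a candidate of least rank to the list, together with its monotone descent, and repeat.

By Lemma 15, the added triple is a gap of least rank, and hence it is minimal. Being a gap, it was not in the list before. By Lemma 13, there are $n^{O(m)}$ rounds. The list always has $n^{O(m)}$ rules, so each round takes $n^{O(m)}$ time. When the process stops, Lemma 15 shows that no gap remains.

For $K=0,1,\dots,n$, reduce the state $V(\Gamma)$ in the region $V(\Gamma)$ at level $K$, and let $X$ be the result. If $X=\emptyset$, we have found a walk of level at most $K$ between $V(\Gamma)$ and $\emptyset$.

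If $X\ne\emptyset$, no such walk exists. Otherwise we could walk from $X$ back to $V(\Gamma)$ and on to $\emptyset$. This would be a descent of $X$ with slack $K-f(X)$, and so a gap would remain.

The least $K$ for which the reduction reaches $\emptyset$ is therefore $\mathrm{pw}(G)+1$. Lemmas 5(a) and 4 turn the reversed walk into an optimal path decomposition. ∎

## 5 Parameterized Hardness

In this section we prove Theorem 3 by a reduction from Clique. Deciding whether a $q$-vertex graph has a clique of size $k$ is W[1]-hard parameterized by $k$ [8]. Under ETH it cannot be done in $\varphi(k)\,q^{o(k)}$ time for any computable $\varphi$ [7].

We force an ordering to advance outwards along $k+1$ legs of a subdivided star. At some moment the advances sum to a prescribed value, and at that moment the bag size tests for a clique. We use the first statement of Lemma 4, which does not require a doubled representation.

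*Proof of Theorem 3.* Let $F$ be a graph on $[1,q]$ and let $2\le k\le q$. Put $L=kq$, $\lambda=k^2$ and $\Lambda=\lambda L^2$. For $p,r\in[0,L]$, let $a(p,r)=0$ if $pr$ is an edge of $F$, and let $a(p,r)=1$ otherwise. For $x=(x_0,\dots,x_k)\in[0,L]^{k+1}$, define
$$g(x)=\sum_{1\le i<j\le k}a(x_i,x_j)-\lambda\Bigl(\sum_{i=0}^k x_i-L\Bigr)^2 .$$

If $\sum_i x_i\ne L$, then $g(x)<0$. If $\sum_i x_i=L$, then $g(x)\ge0$, with equality exactly when $x_1,\dots,x_k$ form a $k$-clique. Every $k$-clique extends to such a vector by a suitable choice of $x_0$.

A *lattice path* goes from $(0,\dots,0)$ to $(L,\dots,L)$ by increasing one coordinate by one in each step. It contains exactly one vector with sum $L$, and every such vector lies on a lattice path. Hence

$$F \text{ has a } k\text{-clique}\iff g\le0 \text{ throughout some lattice path.}\tag{2}$$

We next express $g$ through nonnegative multiplicities. For $0\le i<j\le k$ and $p,r\in[1,L]$, put
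$$\mu_{ij}(p,r)=\begin{cases}2\lambda&\text{if } i=0,\\ 2\lambda-a(p,r)+a(p-1,r)+a(p,r-1)-a(p-1,r-1)&\text{if } i\ge1.\end{cases}$$
These numbers are positive. Let $P(x)$ be the sum of all $\mu_{ij}(p,r)$ with $p>x_i$ or $r>x_j$. Since $a(0,\cdot)=a(\cdot,0)=1$, telescoping gives
$$P(x)=P(0)-2\lambda\sum_{0\le i<j\le k}x_ix_j+\sum_{1\le i<j\le k}a(x_i,x_j)-\binom k2 .$$
Put $u(p)=\lambda p(2L-p)$, which lies in $[0,\Lambda]$, and $C=P(0)+\Lambda-\binom k2$. Then $C\ge P(0)$. Expanding the square in $g$ yields
$$P(x)+\sum_{i=0}^k u(x_i)=C+g(x).\tag{3}$$
Finally, put
$$b=C+\Lambda+1,\qquad K_0=(k+3)b-1,\qquad A=(k+1)(b+\Lambda)+1,\qquad K=A+K_0 .$$

The tree $\Gamma$ has a centre $o$, a leaf $w$ adjacent to $o$, and $k+1$ further legs. For $i\in[0,k]$, leg $i$ is the path $(i,0),(i,1),\dots,(i,L+1)$, where $(i,0)=o$. The node $(i,L+1)$ is its *tip*. Let $G$ be the intersection graph of the following models.

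- There are $A$ *spanning* vertices. Their model consists of all nodes except the tips.
- For all $i<j$ and $p,r\in[1,L]$, there are $\mu_{ij}(p,r)$ *pair* vertices. Their model is the path from $(i,p)$ to $(j,r)$.
- For each leg $i$ and each $p\in[0,L]$, there are $b+u(p)$ *link* vertices with model $\{(i,p),(i,p+1)\}$.
- There are *private* vertices, whose model is a single node. Each tip gets $K_0+1$ of them. Each node $(i,p)$ with $p\in[1,L]$ gets $\Lambda-u(p)$. The nodes $w$ and $o$ get as many as are needed for $|V_w|=|V_o|=K$.

The last requirement can be met, since $o$ lies in $A+P(0)+(k+1)b\le K$ other models. The graph $G$ has polynomial size. It is chordal, and $\Gamma$ is a subdivided star with $k+2$ leaves. It remains to show that $\mathrm{pw}(G)+1\le K$ if and only if $F$ has a $k$-clique.

Call an ordering of the nodes *standard* if it starts with $w,o$, ends with the tips, and lists each leg outwards. Its middle part describes a lattice path, in which $x_i$ is the number of nodes other than $o$ listed so far on leg $i$.

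Suppose that the current vector is $x$ and the next node is $(i,x_i+1)$, which is not a tip. Counting the spanning, pair, link and private vertices in its bag, and using (3), gives
$$A+P(x)+\sum_{j=0}^k\bigl(b+u(x_j)\bigr)+\bigl(b+u(x_i+1)\bigr)+\bigl(\Lambda-u(x_i+1)\bigr)=K+g(x).\tag{4}$$

**Part 1.** Suppose that $F$ has a $k$-clique. Take a standard ordering for a lattice path given by (2). The bags of $w$ and $o$ are $V_w$ and $V_o$, which have size $K$. The bags in the middle part have size at most $K$ by (4). The bag of a tip contains $K_0+1$ private vertices, at most $(k+1)(b+\Lambda)$ link vertices, and nothing else. So it also has size at most $K$. By Lemma 4, $\mathrm{pw}(G)+1\le K$.

**Part 2.** Suppose that $\mathrm{pw}(G)+1\le K$. By Lemma 4, there is an ordering whose bags all have size at most $K$. We show that it is standard, up to reversal.

The bag of $w$ equals $V_w$, so it contains no link vertex. The models of the link vertices cover all edges of the connected graph $\Gamma-w$. Hence all other nodes lie on one side of $w$, and we may assume that $w$ is first.

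If a tip preceded a node that is not a tip, its bag would contain $A$ spanning vertices and $K_0+1$ private ones. This exceeds $K$, so the tips come last.

The bag of $o$ equals $V_o$. Suppose that a node $(i,p)$ with $p\ge1$ precedes $o$. The tip of leg $i$ follows $o$, so some link vertex on this leg has one node before $o$ and one after it. This vertex is in the bag of $o$ but not in $V_o$, a contradiction. Thus $o$ is second.

Finally, suppose that some node $(i,p)$ is listed before $(i,p-1)$, and take the first such node. The nodes listed before it are described by a vector $x$ with $p\ge x_i+2$. Its bag contains the spanning vertices. For each leg $j$, it contains the link vertices on the edge from $(j,x_j)$ to $(j,x_j+1)$. It also contains those on the two further edges at $(i,p)$. Its size is therefore at least $A+(k+3)b>K$, a contradiction.

So the ordering is standard. By (4), $g\le0$ on every vector of its lattice path except possibly the last, and $g(L,\dots,L)<0$. By (2), $F$ has a $k$-clique. ∎

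## 6 Concluding Remarks and Open Problems

The algorithm also handles vertex weights given in unary. Here the goal is to minimize the largest total weight of a bag. Replace each vertex by as many copies of its model as its weight. The proof of Lemma 4 applies verbatim with weights, so the weighted optimum equals the pathwidth of the new graph plus one.

A tree with $\ell$ leaves is a chordal graph of leafage at most $\ell$. The hardness of weighted trees [16] therefore has the following counterpart.

**Corollary 16.** *For a tree with $\ell$ leaves and positive integer vertex weights of total $W$, a path decomposition minimizing the largest bag weight can be computed in $W^{O(\ell)}$ time.*

Three questions remain. First, Theorem 1 uses a representation, and recognizing $H$-graphs is NP-complete for every fixed $H$ that is not a cactus [6]. Can the representation be dispensed with for all $H$? Second, is weighted pathwidth polynomial for fixed $H$ when the weights are given in binary? Our bound on the number of rules counts the possible slacks, so it does not cover that case. Third, is minimum interval completion, the analogue of pathwidth that minimizes the number of edges of an interval supergraph, also polynomial on $H$-graphs for every fixed $H$?
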